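# Closed geodesics on generic complex affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every dilation surface has a closed geodesic avoiding its singularities. Boulanger, Ghazouani and Tahar, who proved this, recorded the expectation that a generic complex affine surface has none. We show that this is false for every genus and every number of singularities, the only exception being the non-singular torus. In genus at least two it is false even when the residues are arbitrarily prescribed. We then show that the opposite statement fails too: every deformation space contains an open set where the generic surface has no closed geodesics, and the surfaces without closed geodesics have Lebesgue density one at every translation surface. We also give explicit affine spheres without closed geodesics whose cone angles are those of a doubled obtuse triangle. Finally, we apply our results to quadratic vector fields in $\mathbb C^2$.

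## 0. Introduction

A *complex affine surface* is obtained by gluing Euclidean polygons along their sides by maps of the form $z\mapsto az+b$. The vertices become conical singularities, and outside them it makes sense to talk of straight lines, or *geodesics*. In this paper we shall study whether a generic closed complex affine surface has a closed geodesic. Our geodesics may intersect themselves, but they must avoid the singularities.

If all the multipliers $a$ are equal to $1$ we have a translation surface, and closed geodesics exist by a theorem of Masur [M]. If they are real and positive we have a dilation surface, and closed geodesics exist by a theorem of Boulanger, Ghazouani and Tahar [BGT, Theorem 1.1]. The latter authors ask which affine surfaces have a closed geodesic [BGT, Problem 1.3], and state that "it is expected that generic complex affine surfaces do not have any closed geodesic" [BGT, Section 1.2]. There is a good reason for this. The holonomy along a closed geodesic must preserve a direction, and this looks like a condition of codimension one.

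Our first result settles the question of genericity. Let $\mathcal A_{g,n}$ be the deformation space of affine surfaces of genus $g$ with $n\ge 1$ vertices, where $2g-2+n>0$; it is a complex manifold (see Section 1). The space $\mathcal A_{1,1}$ consists of non-singular tori, and there the expectation is correct (Remark 3.1). In all other cases we have the following (see Proposition 3.1, Corollary 4.2 and Theorem 5.3):

**Theorem 0.1:** *Assume $(g,n)\ne(1,1)$. Then $\mathcal A_{g,n}$ contains two non-empty open sets $\mathcal U$ and $\mathcal V$ such that:*

*(i) every surface in $\mathcal U$ has a closed geodesic;*

*(ii) outside a meagre subset of measure zero, no surface in $\mathcal V$ has a closed geodesic.*

So neither the absence nor the presence of closed geodesics is generic, either in measure or in category.

One might hope to save the expectation by fixing the type of the singularities. An affine structure can be described by a meromorphic connection with simple poles on a compact Riemann surface. The residues add up to $2g-2$, and a pole of residue $r$ with $\operatorname{Re}r>-1$ is a conical point of angle $2\pi(1+\operatorname{Re}r)$ and dilation factor $e^{2\pi|\operatorname{Im}r|}$. In higher genus, fixing the residues does not help (see Theorem 3.2):

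**Theorem 0.2:** *Let $g\ge2$, and let $r_1,\ldots,r_n\in\mathbb C^*$ have sum $2g-2$. Then the space of meromorphic connections on Riemann surfaces of genus $g$ having simple poles with residues $r_1,\ldots,r_n$ contains a non-empty open set all of whose elements have a closed geodesic.*

On the other hand, the expectation is asymptotically correct near the translation surfaces, even though these have infinitely many cylinders of closed geodesics (see Theorem 5.3):

**Theorem 0.3:** *The set of surfaces without closed geodesics has Lebesgue density $1$ in $\mathcal A_{g,n}$ at every translation surface.*

On the sphere we can give explicit examples. Recall that a triangle has a periodic billiard trajectory if and only if its double has a closed geodesic. For an acute triangle Fagnano's trajectory provides one, while obtuse triangles are notoriously harder. We shall prove (see Theorem 4.3):

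**Theorem 0.4:** *Let $A$, $B$, $C$ be the angles of a triangle, with $C>\pi/2$ and $A/B\notin\mathbb Q$, and let*
$$\Lambda\ge\frac{\cos(A-B)}{\cos(A+B)}\,.$$
*Then an affine sphere with three conical points, of angles $2A$, $2B$, $2C$ and dilation factors $\Lambda$, $\Lambda$, $1$, has no closed geodesics.*

The double of the triangle corresponds to $\Lambda=1$. Thus for a thin obtuse triangle with $A/B\notin\mathbb Q$ a dilation factor $1+O(AB)$ destroys all closed geodesics at once.

The proofs depend on three ingredients. The first is that on a generic surface a closed geodesic must be null-homologous in the complement of the vertices, and that such geodesics survive all small deformations. This extends to affine surfaces the classical criterion for the stability of periodic billiard trajectories (see [VGS] and [H]). For $(g,n)=(0,3)$ it suffices to apply it to Fagnano's trajectory; in the other cases we shall need some surgery.

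The second ingredient is a way of cutting the surface that prevents geodesics from turning back. The third is an averaging argument based on the theorem of Kerckhoff, Masur and Smillie [KMS]. Near a translation surface the direction of a geodesic drifts slowly, and it cannot cross a uniquely ergodic direction against the drift. On a non-singular torus the drift is explicit (see [W, Example 1.2]; geodesic flows of affine tori are studied in [BT]). The limit sets of geodesics of meromorphic connections are studied in [AT] and [NST].

We remark that we do not solve Problem 1.3 of [BGT] for each individual surface. In particular, we say nothing new about Euclidean billiards.

The plan of the paper is the following. In Section 1 we describe the deformation space and the holonomy. In Section 2 we prove that null-homologous closed geodesics persist, and in Section 3 we construct them, proving Theorems 0.1.(i) and 0.2. In Section 4 we prove Theorem 0.1.(ii) for the sphere, and Theorem 0.4. In Section 5 we prove Theorem 0.3, and with it Theorem 0.1.(ii) in positive genus. Section 6 contains the application to quadratic vector fields.

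## 1. Triangulations and holonomy

Let $\Sigma$ be a closed oriented surface of genus $g$, and $P\subset\Sigma$ a set of $n\ge1$ points, with $2g-2+n>0$. Put $\Sigma^o=\Sigma\setminus P$. A (not necessarily simplicial) triangulation of $\Sigma$ with vertex set $P$ has $N=2(2g-2+n)$ triangles.

**Definition 1.1:** Realize each triangle as a positively oriented triangle in $\mathbb C$. If $\sigma$ is one of the $3N$ sides, we denote by $u(\sigma)\in\mathbb C^*$ the corresponding vector, oriented counterclockwise, and by $\sigma'$ the side identified with $\sigma$ in $\Sigma$. Gluing each $\sigma$ to $\sigma'$ by the unique complex affine map matching their endpoints, we get an atlas of $\Sigma^o$ with complex affine transition maps. We call the result an *affine surface*, and denote by $\mathcal A_{g,n}$ the set of affine surfaces up to isotopy fixing $P$. We allow points of $P$ to be non-singular.

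Up to similarity, a triangle has vertices $0$, $1$, $z$, where the *shape* $z$ belongs to the upper half-plane $\mathbb H$. The shapes are ratios of differences of developed vertices, and so they are determined by the affine surface and by the isotopy class of the triangulation.

If a surface comes from two triangulations, the edges of the second one are *saddle connections*, that is straight segments meeting $P$ exactly at their ends. They persist under small changes of the shapes of the first triangulation, and the second set of shapes is a rational function of the first. So $\mathcal A_{g,n}$ is a complex manifold, covered by countably many charts isomorphic to $\mathbb H^N$. It is the triangulable open part of the usual deformation space (see [V], [T] and [ABW] for background). A Euclidean cone surface whose conical points belong to $P$ always has a geodesic triangulation with vertex set $P$ (see, e.g., [BS]), and thus it defines a point of $\mathcal A_{g,n}$.

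**Definition 1.2:** A *geodesic* is an immersed curve in $\Sigma^o$ which is straight in the affine charts. A *closed geodesic* is an immersed circle with this property. It is *balanced* if its class in $H_1(\Sigma^o,\mathbb Z)$ vanishes.

A closed geodesic meets at least one edge, and it crosses the edges transversally, because otherwise it would run into a vertex.

When a vector $v$ is parallel transported out of a triangle through the side $\sigma$, in the next triangle it becomes
$$-\frac{u(\sigma')}{u(\sigma)}\,v\,.\tag{1.1}$$
Multiplying these factors along loops we get the *holonomy* $\chi\colon H_1(\Sigma^o,\mathbb Z)\to\mathbb C^*$. The tangent direction of a geodesic is parallel, and so $\chi(\gamma)\in\mathbb R^+$ for every closed geodesic $\gamma$.

The surface $\Sigma^o$ deformation retracts onto the dual graph of the triangulation. Therefore a class $h\in H_1(\Sigma^o,\mathbb Z)$ is determined by the algebraic numbers $h(\sigma)$ of exits through the sides. We have $h(\sigma')=-h(\sigma)$, the three numbers of each triangle add up to zero, and (1.1) yields
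$$\chi(h)=\pm\prod_\sigma u(\sigma)^{-h(\sigma)}.\tag{1.2}$$

**Definition 1.3:** An affine surface is *resonant* if $\chi(h)\in\mathbb R^+$ for some $h\ne0$.

**Lemma 1.1:** *The resonant surfaces form a meagre subset of $\mathcal A_{g,n}$ of measure zero. On a non-resonant surface every closed geodesic is balanced.*

*Proof:* The sides of a triangle of shape $z$ are $1$, $z-1$ and $-z$. So this triangle contributes to (1.2) a factor $\pm(z-1)^kz^l$, which is constant only if $h$ vanishes on all its sides. Hence if $h\neq0$ then $\chi(h)$ is a non-constant holomorphic function on $\mathbb H^N$, and $\{\operatorname{Im}\chi(h)=0\}$ is a proper real analytic subset. There are countably many classes and charts, and the first assertion follows. The second one is clear. $\square$

**Remark 1.1:** The surfaces having a closed geodesic are dense in $\mathcal A_{g,n}$, and so the exceptional set in Theorem 0.1.(ii) cannot be dispensed with. Indeed, in each triangle we can rotate two sides independently while keeping the third fixed. So (1.2) shows that $\chi/|\chi|$ defines a submersion into $\operatorname{Hom}\bigl(H_1(\Sigma^o,\mathbb Z),S^1\bigr)$. Therefore $\chi/|\chi|$ has finite order for a dense set of surfaces. Such a surface has a finite branched cover which is a dilation surface, and the latter has a closed geodesic by [BGT, Theorem 1.1].

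## 2. Persistence of balanced geodesics

We shall say that a sequence of affine structures $X_k$ *converges* to $X$ on an open set $U$ if, suitably normalized, their developing maps converge to a developing map of $X$ in Lipschitz norm on compact subsets of the universal cover of $U$.

**Lemma 2.1:** *Assume that $X_k\to X$ on a connected open set $U$. Let $\gamma\subset U$ be a closed geodesic of $X$ which is null-homologous in $U$. Then, for $k$ large, $X_k$ has a closed geodesic homotopic to $\gamma$ in $U$.*

*Proof:* The linear part of the holonomy factors through $H_1(U,\mathbb Z)$. So the affine holonomy along $\gamma$ is a translation, both for $X$ and for all the $X_k$. In particular, for $r>0$ small there is a $1$-periodic immersion of the strip $B=\{|\operatorname{Im}z|\le r\}$ into $U$ which is affine for $X$ and parametrizes $\gamma$ on the real axis.

Pulling back $X_k$ we get developing maps $D_k\colon B\to\mathbb C$ converging to the identity in Lipschitz norm on compact sets. They satisfy $D_k(z+1)=D_k(z)+b_k$, with $b_k\to1$. Therefore
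$$D_k(z)/b_k=z+\varphi_k(z),$$
where $\varphi_k$ is $1$-periodic. For $k$ large we have $|\varphi_k|<r$, and $\varphi_k$ has Lipschitz constant at most $1/4$.

For each $x\in\mathbb R$ the equation $y+\operatorname{Im}\varphi_k(x+iy)=0$ then has a unique solution $y(x)\in(-r,r)$. The function $y$ is $1$-periodic, with Lipschitz constant at most $1/3$. Along its graph $D_k/b_k$ is real and strictly increasing. So this graph projects to a closed geodesic of $X_k$. $\square$

**Corollary 2.2:** *The set $\mathcal B\subset\mathcal A_{g,n}$ of surfaces having a balanced closed geodesic is open. A non-resonant surface has a closed geodesic if and only if it belongs to $\mathcal B$.*

*Proof:* Identify two surfaces in the same chart by the homeomorphism which is real affine on each triangle. Then convergence of the shapes implies convergence of the affine structures on $\Sigma^o$, and we can apply Lemmas 2.1 and 1.1. $\square$

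So to prove Theorem 0.1 we must show that $\mathcal B$ is neither empty nor dense.

## 3. Surfaces with a balanced geodesic

**Example 3.1:** Let $X$ be the double of an acute triangle. Fagnano's trajectory, joining the feet of the three altitudes, lifts to a closed geodesic $\gamma$ of $X$ made of six segments. The edges crossed by $\gamma$ repeat with period three, whereas the two faces alternate. So each edge is crossed once in each direction, and $\gamma$ is balanced.

**Proposition 3.1:** *If $(g,n)\ne(1,1)$ then $\mathcal A_{g,n}$ contains a Euclidean cone surface with a balanced closed geodesic. In particular, Theorem 0.1.(i) holds with $\mathcal U=\mathcal B$.*

*Proof:* Example 3.1 deals with $(g,n)=(0,3)$. Take the triangle to be equilateral, so that the three conical points $p_1$, $p_2$, $p_3$ have angle $2\pi/3$. Choose points $q_j$ at the same small distance from the $p_j$.

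Cutting the cone at $p_j$ along the ray through $q_j$ we get a sector of angle $2\pi/3$. The chord joining the two copies of $q_j$ is a geodesic loop $\ell_j$ based at $q_j$. It bounds a small open disk $\Delta_j\ni p_j$, with interior angle $\pi/3$ at $q_j$. Removing $\Delta_1$, $\Delta_2$, $\Delta_3$ we get a surface $Y$ bounded by three geodesic loops of the same length, each with one corner of angle $5\pi/3$. The geodesic $\gamma$ is contained in the interior of $Y$, and is null-homologous there.

For $(g,n)=(1,2)$, put back $\Delta_3$ and glue $\ell_1$ to $\ell_2$, identifying $q_1$ with $q_2$. We get a torus with two conical points, of angles $10\pi/3$ and $2\pi/3$.

For $(g,n)=(2,1)$, glue the three sides of an equilateral triangle to $\ell_1$, $\ell_2$ and $\ell_3$. Here and above the gluings are isometries compatible with the orientations. The corner of $Y$ at $q_j$ connects the two ends of the $j$-th side, while a corner of the triangle connects the end of the $j$-th side to the beginning of the next one. So the six corners form a single cycle. We get a closed oriented surface with one conical point, of angle $3\cdot 5\pi/3+\pi=6\pi$, and the Gauss-Bonnet formula says that it has genus two.

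In both cases the interior of $Y$ embeds in $\Sigma^o$, and thus $\gamma$ is balanced.

It remains to show how to increase $n$ and $g$. A balanced geodesic bounds a $2$-chain with compact support $K\subset\Sigma^o$, and it stays balanced under any modification performed away from $K$. To pass from $(g,n)$ to $(g,n+1)$ it suffices to add to $P$ a point of $\Sigma^o\setminus K$.

To pass from $(g,n)$ to $(g+1,n)$ we bubble a handle, as in [KZ]. Cut the surface along a short segment, disjoint from $K$, joining a point $p\in P$ to a point $q\notin P$. Take a flat cylinder whose circumference is the length of the segment, and wrap the two lips of the cut once around its two boundary circles. The corners at $p$ and $q$, together with one corner of angle $\pi$ on each boundary circle, form a single cycle. So we get one vertex, whose angle exceeds the angle at $p$ by $4\pi$, and the genus increases by one. $\square$

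**Remark 3.1:** When $(g,n)=(1,1)$ the vertex has angle $2\pi$ and trivial holonomy, and so it is non-singular. A balanced geodesic would be contractible in the torus, and hence it would develop to a closed straight line in $\mathbb C$. So in this case $\mathcal B=\emptyset$.

Let us now recall the description by connections. An affine structure determines a complex structure on $\Sigma$. If $D$ is an affine chart and $z$ a holomorphic coordinate, the forms $(D''/D')\,dz$ represent a meromorphic connection on the tangent bundle, having at most simple poles at the vertices. Conversely, a meromorphic connection defines an affine structure outside its poles. Adding a meromorphic $1$-form to a connection we get another connection.

**Theorem 3.2:** *Let $g\ge 2$, and let $r_1,\ldots,r_n\in\mathbb C^*$ have sum $2g-2$. Then there is a meromorphic connection on a Riemann surface of genus $g$, having simple poles with residues $r_1,\ldots,r_n$, with a balanced closed geodesic. This geodesic persists under all small deformations of the Riemann surface, of the poles and of the connection.*

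*Proof:* Proposition 3.1 gives a Riemann surface $S$ of genus $g$ and a connection $\nabla$ with a balanced closed geodesic $\gamma$, such that $\nabla$ has a single simple pole $p$, of residue $2g-2$. Choose a small closed disk $\Delta$ around $p$ such that $\gamma$ is contained and null-homologous in $U=S\setminus\Delta$.

For $q\neq p$ close to $p$, let $\omega_q$ be the differential of the third kind with residue $1$ at $q$ and $-1$ at $p$, normalized to have vanishing $a$-periods. As $q\to p$ we have $\omega_q\to0$ uniformly on compact subsets of $S\setminus\{p\}$. Given distinct points $q_1,\ldots,q_n$ close to $p$, put
$$\nabla'=\nabla+r_1\omega_{q_1}+\cdots+r_n\omega_{q_n}.$$
The pole at $p$ cancels, and $\nabla'$ has residue $r_j$ at $q_j$. When all the $q_j$ tend to $p$ the affine structure of $\nabla'$ converges on $U$ to that of $\nabla$. So Lemma 2.1 yields a balanced closed geodesic of $\nabla'$.

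Away from the poles, developing maps depend continuously in the $C^1$ topology on the Riemann surface and on the connection. Thus the last assertion follows from Lemma 2.1 too. $\square$

## 4. Spheres without closed geodesics

**Definition 4.1:** Let $n\geq 3$. A *crescent* is a simple polygon $\Pi\subset\mathbb C$ bounded by a *lower chain* $v_0v_1\ldots v_{n-1}$ and an *upper chain* $v'_0v'_1\ldots v'_{n-1}$, with $v'_0=v_0$ and $v'_{n-1}=v_{n-1}$, such that the interior angles at $v_1,\ldots,v_{n-2}$ are at least $\pi$. We assume that $\Pi$ lies to the left of the lower chain. The crescent is *strict* if these angles are larger than $\pi$.

Gluing $[v_{j-1},v_j]$ to $[v'_{j-1},v'_j]$ by a complex affine map, for $j=1,\ldots,n-1$, we get a surface $X_\Pi\in\mathcal A_{0,n}$. The sides become arcs $e_1,\ldots,e_{n-1}$ joining the vertices. We say that a curve crosses $e_j$ *positively* if it leaves $\Pi$ through the upper chain and re-enters through the lower one.

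**Proposition 4.1:** *All the crossings of a closed geodesic of $X_\Pi$ with the arcs $e_j$ have the same sign. In particular, $X_\Pi\notin\mathcal B$.*

*Proof:* Assume that a positive crossing is followed by a negative one. Between them the geodesic is a chord of $\Pi$ with both ends on the lower chain. This chord and the part of the lower chain between its ends bound a simple polygon with at most two interior angles smaller than $\pi$, which is impossible.

The crossings of a closed geodesic form a non-empty periodic sequence, and so they all have the same sign. Then the algebraic intersection number with some $e_j$ does not vanish, and the geodesic is not balanced. $\square$

**Corollary 4.2:** *Theorem 0.1.(ii) holds when $g=0$.*

*Proof:* Strict crescents exist for every $n\geq3$. For instance, let $f$ be a piecewise linear function on an interval, vanishing at the ends, with $n-1$ strictly decreasing slopes, and take the region between the graphs of $f$ and $2f$.

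Cut a strict crescent by diagonals into $2n-4=N$ triangles. A small change of their shapes gives another strict crescent. So the surfaces $X_\Pi$ fill a non-empty open set disjoint from $\mathcal B$, and the assertion follows from Lemma 1.1. $\square$

When $n=3$ we can replace non-resonance by a single condition.

**Theorem 4.3:** *Let $\alpha$, $\beta>0$ satisfy $\alpha+\beta<\pi$ and $\alpha/\beta\notin\mathbb Q$. Then:*

*(i) if $\Pi$ is a crescent with four sides, having angles $\alpha$ at $v_0$ and $\beta$ at $v_2$, then $X_\Pi$ has no closed geodesics;*

*(ii) put $a=\alpha/2\pi$ and $b=\beta/2\pi$, and let $\tau\in\mathbb R$ satisfy*
$$\tanh(\pi|\tau|)\ge\tan(\pi a)\tan(\pi b).\tag{4.1}$$
*Then the connection on $\mathbb P^1(\mathbb C)$ having three simple poles, with residues $-1+a+i\tau$, $-1+b-i\tau$ and $-a-b$, has no closed geodesics.*

*Proof:* (i) Place $v_0$ at $0$ and $v_2$ at $1$. Since the angle at $v_1$ is at least $\pi$, the point $v_1$ belongs to the triangle $v_0v_2v_1'$. Oriented from $v_0$ towards $v_2$, the lower sides have arguments $\phi$ and $-\psi$, with $\phi$, $\psi\ge0$. The upper sides have arguments $\phi+\alpha$ and $-\psi-\beta$, and $\phi+\alpha+\psi+\beta<\pi$.

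Let $\gamma$ be a closed geodesic. By Proposition 4.1 we can orient it so that all its crossings are positive. A segment crossing positively a side of argument $\delta$ has an argument in $(\delta,\delta+\pi)$. The four intervals so obtained are contained in
$$J=(-\psi-\beta,\ \phi+\alpha+\pi),$$
whose length is less than $2\pi$. So each segment of $\gamma$ in $\Pi$ has a unique argument $\theta\in J$, and $\theta$ belongs both to the interval of its entry side and to the interval of its exit side.

It follows that crossing $e_1$ changes the real number $\theta$ exactly by $-\alpha$, and crossing $e_2$ changes it exactly by $\beta$. If $\gamma$ crosses these arcs $k$ and $l$ times we get $k\alpha=l\beta$ with $(k,l)\ne(0,0)$, a contradiction.

(ii) Put $\Lambda=e^{2\pi|\tau|}$. On the two sides of a segment $[v_1,v_1']$ build triangles with apexes $v_0$ and $v_2$, and apex angles $\alpha$ and $\beta$, such that
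$$|v_1'-v_0|=\Lambda|v_1-v_0|,\qquad |v_1'-v_2|=\Lambda|v_1-v_2|.$$
Let $\Pi$ be their union. The angles of both triangles at $v_1$ increase with $\Lambda$. Their sum is $\pi$ when $\Pi$ is a triangle with base angles $\alpha$ and $\beta$, and $v_1$ is the foot of the bisector from $v_1'$. By the law of sines, this happens when $\Lambda$ is equal to
$$\Lambda_0=\frac{\sin\alpha+\sin\beta}{\sin(\alpha+\beta)}=\frac{\cos\pi(a-b)}{\cos\pi(a+b)}=\frac{1+\tan(\pi a)\tan(\pi b)}{1-\tan(\pi a)\tan(\pi b)}\,.$$
Condition (4.1) says exactly that $\Lambda\ge\Lambda_0$, and so $\Pi$ is a crescent.

The surface $X_\Pi$ has cone angles $\alpha$, $\beta$ and $2\pi-\alpha-\beta$. A counterclockwise loop around $v_0$ crosses $e_1$ positively, and a counterclockwise loop around $v_2$ crosses $e_2$ negatively. So the moduli of their holonomies are $\Lambda^{-1}$ and $\Lambda$. Hence the residues are the given ones, up to the sign of $\tau$, and this sign is changed by taking the mirror image. A connection on $\mathbb P^1(\mathbb C)$ with three simple poles is determined up to isomorphism by its residues, and so we can apply (i). $\square$

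Taking $\alpha=2A$ and $\beta=2B$ we get Theorem 0.4.

## 5. Deformations of translation surfaces

In this section $g\ge1$, and $X_0\in\mathcal A_{g,n}$ is a translation surface. This means that the affine charts are the local primitives of a non-zero holomorphic $1$-form $\omega$ whose zeroes belong to $P$. Such surfaces exist for all $g$, $n\geq1$, since we can take $\omega$ with at most one zero.

Fix a geodesic triangulation of $X_0$, and draw the triangles using primitives of $\omega$. Then the side vectors satisfy $u_0(\sigma')=-u_0(\sigma)$. In the $j$-th triangle keep two vertices fixed, and move the third one by $s_j\in\mathbb C$. In this way $s\in\mathbb C^N$ is a local holomorphic coordinate centered at $X_0$. We denote by $X_s$ the corresponding surface, and by $u_s(\sigma)$ its side vectors.

Let $\delta_s(\sigma)=\arg\bigl(u_s(\sigma)/u_0(\sigma)\bigr)$ be the small angle by which $\sigma$ has turned. By (1.1), when a geodesic of $X_s$ leaves a triangle through $\sigma$ its argument increases by
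$$c_s(\sigma)=\delta_s(\sigma')-\delta_s(\sigma).$$
Clearly $c_s(\sigma')=-c_s(\sigma)$. We denote by $\dot\delta_s$ and $\dot c_s$ the $\mathbb R$-linear parts in $s$ of $\delta_s$ and $c_s$, so that $c_s=\dot c_s+O(|s|^2)$.

**Definition 5.1:** The *drift* is the $\mathbb R$-linear map $W\colon\mathbb C^N\to\mathbb C$ given by
$$W(s)=\sum_\sigma\dot\delta_s(\sigma)\,u_0(\sigma).$$

The drift is surjective. Indeed, moving the free vertex of one triangle turns the two adjacent sides by independent amounts, and these sides are linearly independent over $\mathbb R$.

Given $\theta\in\mathbb R$, put $w_\theta(\sigma)=\operatorname{Im}\bigl(e^{-i\theta}u_0(\sigma)\bigr)$. The geodesics of $X_0$ of direction $\theta$ leave the triangles through the sides with $w_\theta(\sigma)>0$, and then $w_\theta(\sigma)$ is the transversal width of $\sigma$. Since $w_\theta(\sigma')=-w_\theta(\sigma)$, we have
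$$\sum_{w_\theta(\sigma)>0}\dot c_s(\sigma)\,w_\theta(\sigma)=-\sum_\sigma\dot\delta_s(\sigma)\,w_\theta(\sigma)=-\operatorname{Im}\bigl(e^{-i\theta}W(s)\bigr).\tag{5.1}$$

**Definition 5.2:** The *itinerary* of a geodesic segment is the sequence of sides through which it leaves the triangles. A finite sequence of sides is *$\theta$-admissible* if it is the itinerary of a geodesic segment of $X_0$ of direction $\theta$.

**Lemma 5.1:** *For almost every $\theta$ the surface $X_0$ has no saddle connections of direction $\theta$, and for every function $f$ on the set of sides*
$$\frac1m\sum_{j=1}^mf(\sigma_j)\longrightarrow\frac{\sum_{w_\theta(\sigma)>0}f(\sigma)w_\theta(\sigma)}{\sum_{w_\theta(\sigma)>0}w_\theta(\sigma)}$$
*as $m\to+\infty$, uniformly over the $\theta$-admissible sequences $(\sigma_1,\ldots,\sigma_m)$.*

*Proof:* Only countably many directions carry saddle connections, and the theorem of [KMS] says that the straight line flow on $X_0$ is uniquely ergodic in almost every direction. Take a uniquely ergodic direction $\theta$ without saddle connections.

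The map sending an exit point to the next one is then a minimal, uniquely ergodic interval exchange, whose invariant measure gives mass $w_\theta(\sigma)$ to $\sigma$. The $\theta$-admissible sequences are the words of its coding subshift. This subshift has no periodic points, and off a countable set it is isomorphic to the interval exchange. So it is uniquely ergodic too, and the averages of continuous functions converge uniformly. $\square$

The next lemma allows us to use these averages on the nearby surfaces, even for geodesics passing very close to a vertex.

**Lemma 5.2:** *Assume that $X_0$ has no saddle connections of direction $\theta$, and fix $m\ge2$. Then there is $\eta>0$ with the following property. If $|s|<\eta$, and a geodesic segment of $X_s$ has initial argument within $\eta$ of $\theta$ and itinerary of length $m$, then this itinerary is $\theta$-admissible.*

*Proof:* There are finitely many sequences of length $m$. So it suffices to show that $(\sigma_1,\ldots,\sigma_m)$ is $\theta$-admissible if it is the itinerary of segments in surfaces $X_{s_k}$, with $s_k\to0$ and initial arguments tending to $\theta$.

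Develop in the plane the chain of triangles met by these segments, leaving the first triangle in place. These chains converge to the corresponding chain for $X_0$; let $E_1,\ldots,E_m$ be the developed exit sides in the limit. Up to a subsequence the crossing points converge to points $x_j\in E_j$. These lie, in weakly increasing order, on a line $L$ of direction $\theta$. The edges are saddle connections, and so $L$ is transversal to all the $E_j$; it crosses them in the exit direction.

Call $j$ *special* if $x_j$ is an endpoint of $E_j$. Assume that there are special indices $i<j$ with $x_i\ne x_j$, and choose them with $j-i$ minimal. Then no index between them is special, and $[x_i,x_j]$ projects to a saddle connection of direction $\theta$, a contradiction.

So all special indices correspond to the same point $x$. Now $E_j$ and $E_{j+1}$ are distinct sides of one triangle. Hence they meet only at a vertex, which is either the left endpoint of both or the right endpoint of both. It follows that the special indices are consecutive, and that $x$ is an endpoint on the same side, say the left one, for all of them. Translating $L$ slightly to the right we get a line meeting every $E_j$ in its interior. This gives the required geodesic segment of $X_0$. $\square$

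We can now prove the main result of this section.

**Theorem 5.3:** *For every $\kappa>0$ there is $\varepsilon>0$ such that $X_s$ has no balanced closed geodesics whenever*
$$0<|s|<\varepsilon\qquad\text{and}\qquad|W(s)|>\kappa|s|.\tag{5.2}$$
*In particular, Theorem 0.3 holds, and so does Theorem 0.1.(ii) when $g\ge1$.*

*Proof:* Assume, by contradiction, that there are $s_k\to0$ with $|W(s_k)|>\kappa|s_k|$ such that $X_{s_k}$ has a balanced closed geodesic $\gamma_k$. Up to a subsequence $s_k/|s_k|\to\hat s$, with $W(\hat s)\ne0$.

Let $(\sigma_j^k)_{j\in\mathbb Z}$ be the itinerary of $\gamma_k$. Choose real arguments $\theta_j^k$ for its segments so that
$$\theta^k_{j+1}=\theta^k_j+c_{s_k}(\sigma^k_j).$$
Since $\gamma_k$ is balanced, in one period each side $\sigma$ appears as many times as $\sigma'$. So the sequence of real numbers $(\theta_j^k)_{j}$ is periodic. Let $a_k$ be its minimum and $b_k$ its maximum. Adding multiples of $2\pi$ and passing to a subsequence, we can assume that $a_k\to a\in\mathbb R$.

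We claim that $b_k-a_k\ge1$ for $k$ large. The homeomorphism $X_{s_k}\to X_0$ which is real affine on each triangle sends $\gamma_k$ to a closed broken line, and changes the arguments of the segments by $O(|s_k|)$. If $b_k-a_k<1$, all the new segments point into the same open half-plane. Then their sum, which is the integral of $\omega$ along the broken line, does not vanish. This is impossible because $\gamma_k$ is null-homologous, and the claim is proved.

Choose $\theta\in(a,a+1)$ satisfying the conclusion of Lemma 5.1 and such that $\operatorname{Im}\bigl(e^{-i\theta}W(\hat s)\bigr)\ne0$. Lemma 5.1 and (5.1) give $m\geq2$ and a sign $\epsilon\in\{1,-1\}$ such that
$$\epsilon\sum_{j=1}^m\dot c_{\hat s}(\sigma_j)\ge1$$
for all $\theta$-admissible sequences of length $m$. Let $\eta$ be given by Lemma 5.2. Since $c_{s_k}/|s_k|\to\dot c_{\hat s}$, for $k$ large we obtain
$$|\theta^k_j-\theta|<\eta\quad\Longrightarrow\quad\epsilon\,(\theta^k_{j+m}-\theta^k_j)>0.\tag{5.3}$$

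Now consider the periodic sequence $(\theta^k_{jm})_{j\in\mathbb Z}$. Its steps are $O(|s_k|)$, and it comes within $O(|s_k|)$ of both $a_k$ and $b_k$. So for $k$ large its steps are smaller than $\eta$, and it takes values on both sides of $\theta$. Being periodic, it crosses the level $\theta$ both upwards and downwards. Each of these two steps starts within $\eta$ of $\theta$, and so one of them contradicts (5.3). This proves the first assertion.

For $\kappa$ small, (5.2) defines a non-empty open set disjoint from $\mathcal B$. By Lemma 1.1 we can take it as $\mathcal V$.

Finally, fix $\kappa$ and take $0<r<\varepsilon$. Up to a set of measure zero, the $s$ in the ball $\{|s|<r\}$ such that $X_s$ has a closed geodesic belong to the cone $\{|W(s)|\le\kappa|s|\}$. The proportion of the ball occupied by this cone does not depend on $r$, and it tends to $0$ with $\kappa$ because $W\ne0$. Theorem 0.3 follows. $\square$

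## 6. An application to quadratic vector fields

Given $\lambda$, $\mu\in\mathbb C^*$ with $\lambda+\mu\ne1$, consider the real-time flow of the homogeneous vector field
$$Q_{\lambda,\mu}=\bigl(-\lambda z^2+(1-\mu)zw\bigr)\frac\partial{\partial z}+\bigl((1-\lambda)zw-\mu w^2\bigr)\frac\partial{\partial w}\,.$$
We shall use the correspondence between integral curves and geodesics due to Abate and Tovena [AT, Sections 5 and 9], which in this case reads as follows.

The lines $\{z=0\}$, $\{w=0\}$ and $\{z=w\}$ are invariant, and contain no non-constant periodic integral curves. Outside them $\zeta=w/z$ satisfies $\zeta'=z\zeta(1-\zeta)$ and
$$\zeta''+\left(\frac{\lambda-1}{\zeta}-\frac{\lambda+\mu}{\zeta-1}\right)(\zeta')^2=0.$$
This is the equation of the parametrized geodesics of the connection on $\mathbb P^1(\mathbb C)$ with residues $\lambda-1$, $-\lambda-\mu$ and $\mu-1$ at $0$, $1$ and $\infty$. The pair $(\zeta,\zeta')$ determines $(z,w)$. So the non-constant periodic integral curves of $Q_{\lambda,\mu}$ correspond to the closed geodesics along which the velocity returns to its initial value, that is, those with $\chi=1$.

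**Corollary 6.1:** *(i) Assume that $\lambda_0$, $\mu_0$ and $1-\lambda_0-\mu_0$ belong to $(0,1/2)$. Then for all $(\lambda,\mu)\in\mathbb C^2$ close enough to $(\lambda_0,\mu_0)$ the field $Q_{\lambda,\mu}$ has non-constant periodic integral curves in every neighbourhood of the origin.*

*(ii) Let $a$, $b>0$ satisfy $a+b<1/2$ and $a/b\notin\mathbb Q$, and let $\tau\in\mathbb R$ satisfy (4.1). Then $Q_{a+i\tau,\,b-i\tau}$ has no non-constant periodic integral curves.*

*Proof:* (i) The affine surface associated with $(\lambda_0,\mu_0)$ is the double of an acute triangle. By Example 3.1 and Lemma 2.1 the nearby connections have a balanced closed geodesic, and thus $Q_{\lambda,\mu}$ has a non-constant periodic integral curve $\Gamma$. By homogeneity, $t\mapsto c\,\Gamma(ct)$ is a periodic integral curve for every $c>0$, and we let $c\to0$.

(ii) This follows from Theorem 4.3.(ii). $\square$
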